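\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lotimes}{\otimes^{L}_{\cR}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
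\newtheorem{remark}[theorem]{Remark}

\title[Equivariant Lefschetz formula for differential operators]
{A short proof of the equivariant Lefschetz formula for differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gamma$ belong to a compact group acting on a holomorphic vector bundle
over a compact complex manifold. We give a short proof, without heat kernels,
of Felder and Tang's trace density formula for the $\gamma$-Lefschetz number
of a holomorphic differential operator. The proof also covers orbifolds, and
automorphisms that are only assumed to be diagonalizable near their fixed
points.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the trace of a differential operator on sheaf cohomology
in the presence of a symmetry. Let $E$ be a holomorphic vector bundle on a
compact complex manifold $M$ of dimension $n$, and let a compact group $G$ act
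holomorphically on $M$ and $E$. For $\gamma\in G$ and a holomorphic
differential operator $D$ on $E$, which need not commute with $\gamma$, put
\[
L(\gamma,D)=\sum_i(-1)^i\tr\bigl(\gamma D\mid H^i(M,E)\bigr).
\]
Felder and Tang \cite{FT} proved, for actions with finite isotropy groups,
that
\begin{equation}\label{eq:main}
L(\gamma,D)=\sum_{F}\frac{1}{(2\pi i)^{k}}\int_F\chi_{0,\gamma}(D).
\end{equation}
Here $F$ runs over the components of the fixed point set $M^\gamma$, and
$k=\dim_\C F$ is the number written $n-l(\gamma)/2$ in \cite{FT}. The form
$\chi_{0,\gamma}(D)$ is obtained by evaluating a twisted version \cite{PPT} of
the Feigin--Felder--Shoikhet cocycle \cite{FFS} on the Taylor expansion of
$D$.

The case $\gamma=1$ is the theorem of Engeli and Felder \cite{EF}. Both
\cite{EF} and \cite{FT} compare the two sides of \eqref{eq:main} with a third
trace, defined in a Hochschild--\v Cech complex. The comparison requires a
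triangulation, a cocycle made of products of truncated heat kernels, and the
small time asymptotics of that cocycle. For $\gamma=1$, Ramadoss \cite{R1,R2}
gave another proof. He starts from the functional on Hochschild homology
constructed in \cite{FLS} by topological quantum mechanics, proves with the
heat operator that it is local, and normalizes it on $(\mathbb P^1)^n$ by
means of the algebraic index theorem.

We define the functional by a morphism of complexes of sheaves, so that it is
local from the start. The Schwartz kernel of $\gamma D$ gives a class in the
hypercohomology of a derived tensor product $\cT$, which we study through three
resolutions of the sheaf of differential operators. The bar resolution turns
this class into $\chi_{0,\gamma}(D)$. The Spencer resolution turns it into
$L(\gamma,D)$. The Koszul resolution shows that $\cT$ has rank one along each
$F$. Hence \eqref{eq:main} holds up to one constant for each $F$, and this
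constant depends only on the linear action of $\gamma$ at a point of $F$. We
read it off from one operator on a product of curves.

Several of these ideas are borrowed. Combining locality with a single example
is the strategy of \cite{R1}, where the completed chains of
Section~\ref{sec:bar} are also used. Objects like $\cT$, and their relation to
the de Rham complex, come from the index theory of $\cD$-modules of Schapira
and Schneiders \cite{SS}, Guillermou \cite{Gu}, and Kashiwara and Schapira
\cite{KS2}. The closest is the twisted microlocal version of Ramadoss, Tang and
Tseng \cite{RTT}. Reading a Lefschetz number from the Dolbeault class of a
kernel is classical \cite[Chapter 3]{GH}. Proposition~\ref{prop:chain} is
essentially in \cite{EF,FT}, and the local homology in
Proposition~\ref{prop:local} is a variant of the computations in
\cite{BG,AFLS}. We prove both here. Our contribution is the direct route from
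these ideas to \eqref{eq:main}, including the test operator of
Section~\ref{sec:constant}.

No index theorem or direct image theorem is used. Apart from the cocycle of
\cite{FFS}, which is needed to state \eqref{eq:main}, we rely only on textbook
results: the Poincar\'e and Dolbeault lemmas, the Schwartz kernel theorem, the
Hodge decomposition, the K\"unneth formula, and the homological algebra of
sheaves \cite[Chapter II]{KS1}. The assumption of finite isotropy is not
needed.

Section~2 defines the trace density. Section~3 proves \eqref{eq:main}.
Section~4 obtains the corresponding formulas of \cite{FT} for finite quotients
and general orbifolds.

\section{The twisted cocycle and formal charts}

In this section we recall the definition of $\chi_{0,\gamma}$ and extend it to
a chain map. The manifold $M$ need not be compact. We write $r$ for the rank of
$E$ and $\cD$ for the sheaf of holomorphic differential operators on $E$. The
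sheaves of smooth and holomorphic forms are $\Omega^\bullet$ and
$\Omega^\bullet_\hol$.

A holomorphic automorphism $\gamma$ of $(M,E)$ acts on sections by
$(\gamma s)(x)=\gamma s(\gamma^{-1}x)$. We call it \emph{linearizable} if each
fixed point is the centre of holomorphic coordinates, with a holomorphic frame
of $E$, in which
\begin{equation}\label{eq:normal}
\gamma=g\sigma,\qquad g\in GL_r(\C),\qquad
(\sigma s)(z)=s(q_1z_1,\dots,q_nz_n).
\end{equation}
An element of a compact group acting on $(M,E)$ is linearizable: following
Bochner \cite{Bo}, average a chart and a frame over the closure of the subgroup
it generates. From now on $\gamma$ is linearizable. We order the coordinates so
that $q_j=1$ exactly for $j\le k$. The component $F$ of $M^\gamma$ through the
point is then a submanifold of dimension $k$, and the same $(q,g)$ serves at
all points of $F$.

Let $A=M_r(\C[[y_1,\dots,y_n]][\partial_1,\dots,\partial_n])$. The operators
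$\gamma A=\sigma A$ form an $A$-bimodule. Its normalized Hochschild chains
$\gamma A\otimes(A/\C)^{\otimes p}$ carry the operations
\begin{align*}
b(a_0,\dots,a_p)&=\sum_{i=0}^{p-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_p)
 +(-1)^p(a_pa_0,a_1,\dots,a_{p-1}),\\
\iota_a(a_0,\dots,a_p)&=\sum_{i=0}^p(-1)^i(a_0,\dots,a_i,a,a_{i+1},\dots,a_p),\\
L_a(a_0,\dots,a_p)&=\sum_{i=0}^p(a_0,\dots,[a,a_i],\dots,a_p),
\end{align*}
for $a\in A$. They satisfy the usual Cartan relations
\begin{equation}\label{eq:cartan}
b\iota_a+\iota_ab=-L_a,\qquad [L_a,\iota_{a'}]=\iota_{[a,a']},\qquad
\iota_a\iota_{a'}=-\iota_{a'}\iota_a .
\end{equation}

Let $\tau_{2k}$ be the cocycle of \cite{FFS} for scalar operators in
$y_1,\dots,y_k$, normalized as in \cite[Section 2.1]{EF}. It is a linear form
on normalized $2k$-chains with $\tau_{2k}b=0$. On operators of bounded order it
depends on finitely many Taylor coefficients. It is $GL_k(\C)$-invariant, it
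satisfies $\tau_{2k}\iota_a=0$ for linear vector fields $a$, and
\begin{equation}\label{eq:norm}
\tau_{2k}(\iota_{\partial_1}\iota_{y_1}\cdots\iota_{\partial_k}\iota_{y_k}1)=1.
\end{equation}
These are the only facts about $\tau_{2k}$ that we use.

For scalar operators in the remaining variables put
$\Tr_\gamma=t_{q_{k+1}}\otimes\dots\otimes t_{q_n}$, where
\begin{equation}\label{eq:tq}
t_q(y^i\partial^j)=\delta_{ij}\,\frac{j!\,q^j}{(1-q)^{j+1}}.
\end{equation}
For $|q|<1$ this is the trace of $\sigma y^i\partial^j$ on $\C[y]$. Since it is
rational in $q$, we get $\Tr_\gamma(aa')=\Tr_\gamma(\sigma^{-1}a'\sigma a)$ for
all values of the $q_j\neq1$. Taking $a'=y_j$ or $\partial_j$ in this identity
reduces any nonconstant monomial to lower ones. So $\Tr_\gamma$ is the only
twisted trace with $\Tr_\gamma(1)=\prod_{j>k}(1-q_j)^{-1}$, and it is
Fedosov's trace \cite{Fe} as normalized in \cite{FT}.

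Write $a_i=a_i'a_i''m_i$, with $a_i'$ a scalar operator in the first $k$
variables, $a_i''$ one in the others, and $m_i$ a constant matrix. The cocycle
of \cite{PPT,FT} is
\begin{equation}\label{eq:tau}
\tau(\sigma a_0,a_1,\dots,a_{2k})
=\tau_{2k}(a_0',\dots,a_{2k}')\,\Tr_\gamma(a_0''\cdots a_{2k}'')\,
\tr(m_0\cdots m_{2k}).
\end{equation}
It again depends on finitely many Taylor coefficients in each order, so it is
defined for all $a_i\in A$. Let $Z\subset GL_n(\C)\times GL_r(\C)$ be the
centralizer of $\gamma$. The properties of the three factors show that
$\tau b=0$, that $\tau$ is $Z$-invariant, and that $\tau\iota_a=0$ for
$a\in\operatorname{Lie}Z\subset A$.

A \emph{formal chart} at $x\in F$ consists of formal coordinates centred at $x$
and a formal frame of $E$ in which $\gamma=g\sigma$. Given a smooth family of
formal charts, let $\hat s$ and $\hat a$ denote the Taylor expansions of a
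local holomorphic section $s$ and operator $a$. By the chain rule there is a
unique $1$-form $\omega$ on the parameter space, with values in the first order
operators in $A$, such that $d\hat s+\omega\hat s=0$ for all $s$. Applying this
equation to $\gamma s$ and $as$, and differentiating it, we find
\begin{equation}\label{eq:flat}
[\omega,\gamma]=0,\qquad d\hat a+[\omega,\hat a]=0,\qquad d\omega+\omega^2=0.
\end{equation}

A $Z$-orbit of formal charts at $x$ amounts to $\gamma$-equivariant linear
liftings of $T^*_xM$ to formal functions vanishing at $x$ and of $E_x$ to
formal sections. Such liftings form an affine space. By a partition of unity we
can therefore choose an orbit depending smoothly on $x\in F$. Fix any such
choice and represent it locally by a family of charts. For a chain
$c=(\gamma a_0,a_1,\dots,a_p)$ with $a_i\in\cD$, define a form of degree
$m=2k-p$ on $F$ by
\[
\chi_p(c)(X_1,\dots,X_m)=\tau(\iota_{\omega(X_1)}\cdots\iota_{\omega(X_m)}\hat c),
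\]
and put $\chi_p=0$ for $p>2k$. Another representative acts on $\hat c$ and
$\omega$ through $Z$ and adds a $\operatorname{Lie}Z$-valued form to $\omega$,
so it gives the same $\chi_p$. The density of \cite{FT} is
\[
\chi_{0,\gamma}(D)=\chi_0(\gamma D)=\tau(\gamma\hat D,\omega,\dots,\omega).
\]

\begin{proposition}\label{prop:chain}
We have $d\chi_p(c)=(-1)^p\chi_{p-1}(bc)$ for $p\ge1$. If $c$ is a $2k$-cycle,
then $\tau(\hat c)$ has the same value in all formal charts at $x$.
\end{proposition}

\begin{proof}
For $p>2k$ the formula follows from $\tau b=0$. Otherwise take commuting vector
fields $X_0,\dots,X_m$, and write $\omega_i=\omega(X_i)$,
$\iota_i=\iota_{\omega_i}$ and $L_i=L_{\omega_i}$. From $\tau b=0$ and
\eqref{eq:cartan} we get
\[
(-1)^m\tau(\iota_0\cdots\iota_m\,b\hat c)
=-\sum_i(-1)^i\tau(\iota_0\cdots\iota_{i-1}L_i\,\iota_{i+1}\cdots\iota_m\hat c).
\]
Move $L_i$ to the right. By \eqref{eq:flat}, $-L_i\hat c=X_i\hat c$ and
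$-[L_i,\iota_j]=\iota_{X_i\omega_j}-\iota_{X_j\omega_i}$. Now move each
$\iota_{X_j\omega_i}$ to the $i$th place, past $j-i-1$ factors. The right side
becomes
\[
\sum_i(-1)^iX_i\,\tau(\iota_0\cdots\iota_{i-1}\iota_{i+1}\cdots\iota_m\hat c)
=d\chi_p(c)(X_0,\dots,X_m).
\]

This computation is valid for any family of formal charts. For $m=0$ and
$bc=0$ it shows that $\tau(\hat c)$ is constant along any path of charts. Two
charts at $x$ are joined by a segment once their linear parts have been made
equal by an element of $Z$.
\end{proof}

\section{The equivariant Lefschetz number}

In this section we construct $\cT$, express both sides of \eqref{eq:main}
through it, and compare them on an example. A sheaf on a power of $M$ is always
regarded as a sheaf on $M$, by taking its germs at the points of the diagonal.

\subsection{Kernels}
Let $E^\vee=E^*\otimes\Omega^n_\hol$, and denote points of $M\times M$ by
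$(z,w)$. Let $\cH$ be the sheaf of holomorphic sections of $E\boxtimes E^\vee$,
let $\cR$ be its sheaf of holomorphic differential operators, and let $\cK^j$
be the sheaf of $(0,j)$-currents with values in $E\boxtimes E^\vee$. By the
Dolbeault lemma, $\cH\to(\cK^\bullet,\dbar)$ is a resolution by left
$\cR$-modules.

A continuous operator $T$ of degree $j$ on $E$-valued $(0,\bullet)$-forms has a
Schwartz kernel $K_T\in\cK^{n+j}$, defined by
$(Ts)(z)=\int_wK_T(z,w)\wedge s(w)$. By Stokes' formula, $\dbar K_T$ is the
kernel of the graded commutator $[\dbar,T]$. For $a,a'\in\cD$ let
$a\otimes a'\in\cR$ act by $a$ in $z$ and by the transpose of $a'$ in $w$. Then
$(a\otimes a')K_T=K_{aTa'}$.

Let $\cN\subset\cK^n$ consist of the kernels of the operators $\gamma a$ with
$a\in\cD$. These are holomorphic derivatives of a measure on the graph
$z=\gamma w$. So the stalk $\cN_x$ is $\gamma\cD_x$ for $x\in M^\gamma$ and is
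zero otherwise. By the Leibniz rule, $\cN$ is stable under multiplication by
holomorphic functions of $(z,w)$. It is therefore an $\cR$-submodule.

Next we make $\cD$ a right $\cR$-module. Let $\cS^j$ be the sheaf of maps
$\cH\to\Omega^j_\hol$ given by a holomorphic differential operator followed by
setting $z=w$. With the de Rham differential, $\cS^\bullet$ is a complex of
right $\cR$-modules, the \emph{Spencer complex}. The map
$\tr_\Delta(h)=\tr h(z,z)$ is a global section of $\cS^n$.

\begin{proposition}\label{prop:resolutions}
\begin{enumerate}
\item The cohomology of $\cS^\bullet$ lies in degree $n$, and
$c\mapsto\tr_\Delta\circ(c\otimes1)$ identifies $\cD$ with it. The resulting
action of $\cR$ on $\cD$ satisfies $c\cdot(a\otimes a')=a'ca$.
\item Fix local coordinates and a frame, and let $e$ be the matrix unit
$e_{11}$. Consider the $2n$ commuting operators of left multiplication by
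\[
1\otimes u-u\otimes1,\qquad u\in\{\partial_1,z_1,\dots,\partial_n,z_n\},
\]
on $(e\otimes e)\cR$. Their Koszul complex is a flat resolution of $\cD$, with
augmentation $e\otimes e\mapsto e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The direct summand $(e\otimes e)\cR$ of $\cR$ consists of the differential
operators from $\cH$ to scalar functions. It is free over the holomorphic
functions of $(z,w)$. So the $w_j-z_j$ form a regular sequence on it, with
quotient $\cS^0$. Up to sign, the other $n$ operators are
$\partial_{z_j}+\partial_{w_j}$. They act on $\cS^0$ by differentiating the
output, so their Koszul complex on $\cS^0$ is $\cS^\bullet$.

On principal symbols these $n$ operators multiply by independent linear forms.
Hence they form a regular sequence, and modulo their images each element of
$\cS^0$ equals exactly one operator that does not involve $\partial_w$. Such an
operator is $\tr_\Delta\circ(c\otimes1)$ for a unique $c\in\cD$. The formula
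for the action is integration by parts.
\end{proof}

We define
\[
\cT=\cD\Lotimes\cN.
\]
Recall that any resolution $\cP\to\cD$ by right $\cR$-modules gives a morphism
$\cD\Lotimes\cM\to\cP\otimes_\cR\cM$ in the derived category. It is natural in
$\cP$ and in the left module $\cM$, and it is invertible if $\cP$ is flat. The
map $\cR\to\cD$ with $1\mapsto1$ gives a natural morphism
$\cM\to\cD\Lotimes\cM$. For $D\in\cD(M)$ we write
$[\gamma D]\in\bH^0(M,\cT)$ for the image of the section $\gamma D$ of $\cN$.

\subsection{The trace density as a morphism}\label{sec:bar}
Let $\cB_p$ be the sheaf of holomorphic differential operators on
$E^{\boxtimes(p+2)}$, modulo sums of operators having the factor $1$ in one of
the $p$ inner places. On external products $(a_0,\dots,a_{p+1})$ define the bar
differential, the augmentation and the right $\cR$-action by
\begin{gather*}
(a_0,\dots,a_{p+1})\mapsto\sum_{i=0}^p(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_{p+1}),
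\qquad (a_0,a_1)\mapsto a_0a_1,\\
(a_0,\dots,a_{p+1})\cdot(a\otimes a')=(a'a_0,a_1,\dots,a_p,a_{p+1}a).
\end{gather*}
These operations, like the actions of $\cR$ on $\cD$ and $\cN$, consist of
differentiating coefficients and substituting variables. So they are defined on
all germs. For operators of bounded order, each Taylor coefficient of the
result involves finitely many Taylor coefficients of the arguments, and so does
the value of $\chi_p$ at a point. Since Taylor polynomials are sums of external
products, identities among all these operations can be checked on external
products.

It follows that $\cB_\bullet$ is a resolution of $\cD$, with the usual
contracting homotopy $(a_0,\dots)\mapsto(1,a_0,\dots)$. It also follows that
\[
(a_0,\dots,a_{p+1})\otimes N\longmapsto\chi_p(a_{p+1}Na_0,a_1,\dots,a_p)
\]
defines a map $\cB_p\otimes_\cR\cN\to\Omega_F^{2k-p}$. Place
$\Omega_F^{2k-p}$ in degree $-p$, with differential $(-1)^pd$. Then this is a
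chain map by Proposition~\ref{prop:chain}, and we obtain a morphism
\[
\chi:\cT\longrightarrow\cB_\bullet\otimes_\cR\cN\longrightarrow
\bigoplus_F\Omega_F^{2k-\bullet}.
\]
Since $1\in\cD$ lifts to $(1,1)\in\cB_0$, it sends $[\gamma D]$ to the de Rham
class of $\chi_{0,\gamma}(D)$.

\begin{proposition}\label{prop:local}
In the derived category, $\chi$ is an isomorphism and does not depend on the
choice of formal charts. In particular
$\bH^0_c(U,\cT)\cong\bigoplus_FH^{2k}_c(F\cap U)$ for every open
$U\subset M$.
\end{proposition}

\begin{proof}
Both sides vanish off $M^\gamma$. At $x\in F$ take coordinates and a frame as
in \eqref{eq:normal}. By Proposition~\ref{prop:resolutions}(2), the stalk
$\cT_x$ is the Koszul complex of the commutators with $z_j$ and $\partial_j$ on
$e\cN_xe$. This space consists of the operators $a\sigma e$ with $a$ scalar.
Represent $a$ by its symbol $a(z,\xi)$, with derivatives written on the right.
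Then $[z_j,\cdot\,]$ and $[\partial_j,\cdot\,]$ become
\[
P_j=(1-q_j)z_j-q_j\frac{\partial}{\partial\xi_j},\qquad
Q_j=(1-q_j^{-1})\xi_j+\frac{\partial}{\partial z_j}.
\]

We remove these operators one at a time. A surjective operator is removed from
a Koszul complex by passing to its kernel and shifting the degree by one. An
injective operator is removed by passing to its cokernel. For $j\le k$ the
operators $P_j$ and $Q_j$ are surjective in turn, and leave the symbols
independent of $\xi_j$ and $z_j$. For $j>k$ the operator $Q_j$ is injective,
and the symbols independent of $\xi_j$ are a complement to its image. The
remaining operators preserve this complement. On it $P_j=(1-q_j)z_j$ is
injective, and its cokernel consists of the symbols that are also independent
of $z_j$. In the end only the constants are left. So $\cT_x$ has
one-dimensional cohomology, in degree $-2k$, spanned by
$\sigma e\otimes\partial_1\wedge z_1\wedge\dots\wedge\partial_k\wedge z_k$.

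The Koszul resolution maps to $\cB_\bullet$ by
\[
(e\otimes e)\,u_1\wedge\dots\wedge u_p\longmapsto
\sum_{\pi\in S_p}\sgn(\pi)\,(e,u_{\pi(1)},\dots,u_{\pi(p)},e).
\]
This is a chain map: the outer terms of the bar differential give the Koszul
differential, and the inner terms sum to zero because the $[u_i,u_j]$ are
constants. Hence $\chi$ sends our generator to $\chi_{2k}(c)$, for the cycle
$c=\iota_{\partial_1}\iota_{z_1}\cdots\iota_{\partial_k}\iota_{z_k}(\sigma e)$.
By Proposition~\ref{prop:chain}, this function is constant and may be computed
in the chart $z$ itself. Then \eqref{eq:norm} and \eqref{eq:tau} give
\[
\chi_{2k}(c)=\prod_{j>k}(1-q_j)^{-1}\neq0.
\]
By the Poincar\'e lemma, $\chi$ is an isomorphism. A morphism between complexes
whose cohomology sheaves lie in one and the same degree is determined by its
effect on those sheaves. So the last formula also shows that $\chi$ is
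independent of the choice.
\end{proof}

\begin{remark}
The matrix $e$ matters. With $\gamma$ in place of $\sigma e$, as in the cycle
used in \cite{FT}, the value of $\chi_{2k}$ is multiplied by $\tr g$. That
cycle is therefore a generator only when $\tr g\ne0$.
\end{remark}

\subsection{The Lefschetz number as a morphism}
The inclusion $\cN\subset\cK^n$ is a chain map $\cN\to\cK^\bullet[n]$, because
each $\gamma a$ commutes with $\dbar$. The Spencer resolution and the
evaluation map $\cS^j\otimes_\cR\cH\to\Omega^j_\hol\subset\Omega^j_M$ now give
a morphism
\begin{equation}\label{eq:lambda}
\cT\longrightarrow\cD\Lotimes\cK^\bullet[n]\xleftarrow{\ \sim\ }
\cD\Lotimes\cH[n]\longrightarrow\cS^\bullet\otimes_\cR\cH[2n]
\longrightarrow\Omega_M^\bullet[2n].
\end{equation}
For open $U\subset M$, let $\Lambda_U:\bH_c^0(U,\cT)\to\C$ be the induced map
to $H^{2n}_c(U)$ followed by integration. Conventions for shifts affect it only
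by a sign depending on $n$. We fix them so that
$H^n_c(U,\Omega^n_\hol)\to H^{2n}_c(U)$ sends the Dolbeault class of an
$(n,n)$-form to its de Rham class.

No choices enter \eqref{eq:lambda}. Hence the $\Lambda_U$ are compatible with
extension by zero, and $\Lambda_U$ depends only on $U$, on $E|_U$, and on the
germ of $\gamma$ along $M^\gamma\cap U$.

\begin{proposition}\label{prop:lefschetz}
If $M$ is compact, then $\Lambda_M[\gamma D]=L(\gamma,D)$.
\end{proposition}

\begin{proof}
Put $T=\gamma D$. Since $1\in\cD$ lifts to $\tr_\Delta\in\cS^n$, the composite
of $\cN\to\cT$ with \eqref{eq:lambda} is
\[
\cN\longrightarrow\cK^\bullet[n]\xleftarrow{\ \sim\ }\cH[n]
\xrightarrow{\ \tr_\Delta\ }\Omega^n_\hol[n]\longrightarrow\Omega^\bullet_M[2n].
\]
Smooth forms also resolve $\cH$, and $\tr_\Delta$ extends to them by pullback
to the diagonal. So $\Lambda_M[T]=\int_M\tr_\Delta K$ for any smooth $K$ that
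is $\dbar$-cohomologous to $K_T$.

Choose any hermitian metrics. The Hodge decomposition gives
$1-\Pi=\dbar Q+Q\dbar$, where $\Pi$ is the harmonic projection and $Q$ is
continuous on smooth forms. Then $K_T-K_{T\Pi}=\dbar K_{TQ}$, so we may take
$K=K_{T\Pi}$. This kernel is a finite sum $\sum_i\alpha_i(z)\wedge\beta_i(w)$
of products of smooth forms with $\deg\alpha_i+\deg\beta_i=2n$. Therefore
\[
\int_M\tr_\Delta K=\sum_i\int_M\alpha_i\wedge\beta_i
=\sum_i(-1)^{\deg\alpha_i}\int_M\beta_i\wedge\alpha_i .
\]
The last sum is the supertrace of $T\Pi$, which is $L(\gamma,D)$.
\end{proof}

\subsection{The constant}\label{sec:constant}
It remains to compare the two morphisms.

\begin{proposition}\label{prop:constant}
For every $M$, compact or not, and every $\eta\in\bH^0_c(M,\cT)$,
\[
\Lambda_M(\eta)=\sum_F\frac1{(2\pi i)^k}\int_F\chi(\eta).
\]
\end{proposition}

\begin{proof}
Integration identifies $H_c^{2k}(F)$ with $\C$. By
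Proposition~\ref{prop:local}, there are therefore constants $C_F$, independent
of the formal charts, such that $\Lambda_M=\sum_FC_F\int_F\chi$. A generator of
$H^{2k}_c(F)$ can be supported in an arbitrarily small coordinate ball $U$ as
in \eqref{eq:normal}. So $C_F$ can be computed from $\Lambda_U$, and it depends
only on $(q,g)$. We may thus compute it on any one example with these linear
data.

Let $\Sigma=\C/(\Z+i\Z)$. Let $\Theta$ be the line bundle of degree one on
$\Sigma$ whose sections satisfy $s(z+1)=s(z)$ and $s(z+i)=e^{-2\pi iz}s(z)$. It
has $h^0=1$ and $h^1=0$. Take
\[
M=\Sigma^k\times(\mathbb P^1)^{n-k},\qquad
E=\Theta^{\boxtimes k}\otimes\C^r,\qquad
D=g^{-1}\prod_{j>k}\bigl(1+(q_j-1)z_j\partial_{j}\bigr),
\]
with $\gamma$ acting by \eqref{eq:normal}. By the K\"unneth formula, the only
cohomology is $H^0(M,E)\cong\C^r$. Its elements do not depend on $z_j$ for
$j>k$, so $\gamma D$ acts on it as the identity and $L(\gamma,D)=r$.

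The fixed components are $\Sigma^k\times\{v\}$ with $v\in\{0,\infty\}^{n-k}$.
The one with $v=0$, call it $F_0$, has the given linear data. At a fixed point
$(x,v)$ use the coordinates $y_j=z_j-x_j$ for $j\le k$, and $y_j=z_j$ or
$1/z_j$ for $j>k$. On each factor $\Theta$ use the frame in which
\[
\hat s(y)=e^{\pi(x-\bar x)y}s(x+y).
\]
A lattice translation of $x$ multiplies this expression by a factor independent
of $y$, so the $Z$-orbit of the chart is well defined. Differentiating in $x$
gives
\[
\omega=\sum_{j\le k}\bigl(-dx_j\,\partial_j+\pi(d\bar x_j-dx_j)\,y_j\bigr)
+\text{a scalar $1$-form}.
\]
The scalar form does not contribute, since chains are normalized. In
\eqref{eq:tau} the matrix factor is $r$. By \eqref{eq:tq}, the factor of a
normal variable with $q_j=q$ is
\[
t_q\bigl(1+(q-1)y\partial\bigr)=1\quad\text{at }0,\qquad
t_{1/q}\bigl(1-(q-1)y\partial\bigr)=0\quad\text{at }\infty.
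\]
So $\chi_{0,\gamma}(D)$ vanishes on every component except $F_0$. On $F_0$,
\eqref{eq:norm} gives
\[
\chi_{0,\gamma}(D)=r\bigwedge_{j\le k}(-\pi\,dx_j\wedge d\bar x_j),\qquad
\int_{F_0}\chi_{0,\gamma}(D)=r(2\pi i)^k.
\]
By Proposition~\ref{prop:lefschetz}, $r=C_{F_0}\,r(2\pi i)^k$. Hence
$C_{F_0}=(2\pi i)^{-k}$.
\end{proof}

Taking $\eta=[\gamma D]$ and applying Proposition~\ref{prop:lefschetz}, we
arrive at the main result.

\begin{theorem}\label{thm:main}
Let $E$ be a holomorphic vector bundle on a compact complex manifold $M$. Let
$\gamma$ be a linearizable automorphism of $(M,E)$, for instance any element of
a compact group acting holomorphically on $(M,E)$. Then, for every holomorphic
differential operator $D$ on $E$ and every choice of formal charts,
\[
\sum_i(-1)^i\tr\bigl(\gamma D\mid H^i(M,E)\bigr)
=\sum_{F\subset M^\gamma}\frac{1}{(2\pi i)^{\dim_\C F}}\int_F\chi_{0,\gamma}(D).
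\]
\end{theorem}

\section{The Lefschetz number on an orbifold}

In this section we pass to quotients. On an orbifold, $m$ denotes the order of
the generic isotropy group of a component. For a finite group $\Gamma$ acting
on $Y$ and an invariant top form $\alpha$, we then have
$\int_{Y/\Gamma}\alpha/m=|\Gamma|^{-1}\int_Y\alpha$. As before, $k$ is the
complex dimension of the component over which we integrate. We begin with a
global quotient, where we choose the formal charts $G$-invariantly by
averaging.

\begin{corollary}
Let $M$ be compact, let a finite group $G$ act holomorphically on $(M,E)$, and
let $D$ be $G$-invariant. Then
\[
\sum_i(-1)^i\tr\bigl(D\mid H^i(M,E)^G\bigr)
=\sum_{(\gamma)}\int_{M^\gamma/C(\gamma)}\frac{\chi_{0,\gamma}(D)}{m\,(2\pi i)^k},
\]
where $(\gamma)$ runs over the conjugacy classes and $C(\gamma)$ is the
centralizer of $\gamma$.
\end{corollary}

\begin{proof}
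The left side is
$|G|^{-1}\sum_\gamma L(\gamma,D)=\sum_{(\gamma)}|C(\gamma)|^{-1}L(\gamma,D)$.
Apply Theorem~\ref{thm:main}.
\end{proof}

Now let $X$ be a compact complex orbifold, not necessarily reduced, and let $E$
be a holomorphic orbifold vector bundle on it. Let $D$ be a \emph{geometric}
differential operator in the sense of \cite{FT}, so that in each chart
$(V,\Gamma)$ it is a $\Gamma$-invariant holomorphic differential operator. The
inertia orbifold $\widetilde X$ is glued from the quotients
$(\coprod_{\gamma\in\Gamma}V^\gamma)/\Gamma$. Choose formal charts over
$\widetilde X$ by a partition of unity. The forms $\chi_{0,\gamma}(D)$ then
glue to a form $\chi_0(D)$ on $\widetilde X$.

\begin{theorem}\label{thm:orbifold}
With this notation,
\[
\sum_i(-1)^i\tr\bigl(D\mid H^i(X,E)\bigr)
=\int_{\widetilde X}\frac{\chi_0(D)}{m\,(2\pi i)^k}.
\]
\end{theorem}

\begin{proof}
We use sheaves on the orbifold $X$, that is, equivariant sheaves on the charts
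compatible with changes of chart \cite{MP}. Taking invariants under a finite
group is exact over $\C$. So hypercohomology with compact support over
$V/\Gamma$ is the $\Gamma$-invariant part of that over $V$.

The sheaves $\cR$, $\cD$, $\cH$, $\cK^\bullet$, $\cS^\bullet$ and $\cB_\bullet$
are natural under local isomorphisms, so they are sheaves on $X$. In a chart,
let $\cN$ be the direct sum of the modules attached in Section~3 to the
elements $\gamma\in\Gamma$. The group acts on it by conjugation, and it maps to
$\cK^n$ by summation. Its stalk at a point involves only the isotropy group of
that point, so $\cN$ is also a sheaf on $X$. Define $\cT$, $\chi$ and
$\Lambda_X$ as before, with integration over $V/\Gamma$ given by
$|\Gamma|^{-1}\int_V$. In a chart, $\cT$ is the direct sum over $\gamma$ of the
complexes of Section~3, and the two morphisms restrict to the earlier ones on
each summand. By Proposition~\ref{prop:local}, $\chi$ identifies
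$\bH^0(X,\cT)$ with the top de Rham cohomology of the components of
$\widetilde X$.

The kernel of an operator $T$ on $X$ is given in charts by the kernel of
$s\mapsto T(\sum_{\gamma\in\Gamma}\gamma s)$, for $s$ compactly supported in
$V$. Thus the kernel of $D$ is the image of the global section
$(\gamma D)_\gamma$ of $\cN$. The class $[D]$ of this section satisfies
$\chi[D]=[\chi_0(D)]$. The Hodge decomposition holds on $X$ by \cite{Ba},
applied in the non-reduced case to the subbundle of $E$ fixed by the generic
isotropy groups. So the proof of Proposition~\ref{prop:lefschetz} applies
unchanged and shows that $\Lambda_X[D]$ is the left side of the theorem.

Apply a partition of unity on $X$ to the form $\chi_0(D)$. This writes $[D]$ as
a finite sum of classes $\eta=(\eta_\gamma)$, each coming from
$\bH^0_c(V,\cT)^\Gamma$ for some chart. For such a class,
Proposition~\ref{prop:constant} on the manifold $V$ gives
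\[
\Lambda_X(\eta)=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}
\int_{V^\gamma}\frac{\chi(\eta_\gamma)}{(2\pi i)^k}
=\int_{\widetilde X}\frac{\chi(\eta)}{m\,(2\pi i)^k}.
\]
Adding these equalities proves the theorem.
\end{proof}

\begin{remark}
Felder and Tang suggest two extensions of their results. The first is to toric
varieties. On a compact toric manifold with an equivariant line bundle, every
element of the complex torus has the form \eqref{eq:normal} in the standard
affine charts, so Theorem~\ref{thm:main} applies to it. The second is to
operators such as $z^{-1}\partial_z$ on $\C/\Z_2$, which preserve invariant
functions but have poles in the charts. Our proof does not cover these
operators.
\end{remark}

\begin{thebibliography}{AFLS}

\bibitem[AFLS]{AFLS} J.~Alev, M.~Farinati, T.~Lambre and A.~Solotar,
\emph{Homologie des invariants d'une alg\`ebre de Weyl sous l'action d'un groupe
fini}, J. Algebra \textbf{232} (2000), 564--577.

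\bibitem[Ba]{Ba} W.~L.~Baily, \emph{The decomposition theorem for
$V$-manifolds}, Amer. J. Math. \textbf{78} (1956), 862--888.

\bibitem[Bo]{Bo} S.~Bochner, \emph{Compact groups of differentiable
transformations}, Ann. of Math. \textbf{46} (1945), 372--381.

\bibitem[BG]{BG} J.-L.~Brylinski and E.~Getzler, \emph{The homology of algebras
of pseudo-differential symbols and the noncommutative residue}, $K$-Theory
\textbf{1} (1987), 385--403.

\bibitem[EF]{EF} M.~Engeli and G.~Felder, \emph{A Riemann--Roch--Hirzebruch
formula for traces of differential operators}, Ann. Sci. \'Ec. Norm. Sup\'er.
(4) \textbf{41} (2008), 623--655.

\bibitem[Fe]{Fe} B.~Fedosov, \emph{On $G$-trace and $G$-index in deformation
quantization}, Lett. Math. Phys. \textbf{52} (2000), 29--49.

\bibitem[FFS]{FFS} B.~Feigin, G.~Felder and B.~Shoikhet, \emph{Hochschild
cohomology of the Weyl algebra and traces in deformation quantization}, Duke
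Math. J. \textbf{127} (2005), 487--517.

\bibitem[FLS]{FLS} B.~Feigin, A.~Losev and B.~Shoikhet,
\emph{Riemann--Roch--Hirzebruch theorem and topological quantum mechanics},
arXiv:math/0401400.

\bibitem[FT]{FT} G.~Felder and X.~Tang, \emph{Equivariant Lefschetz number of
differential operators}, Math. Z. \textbf{266} (2010), 451--470. We refer to the
preprint version, arXiv:0706.1021.

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \emph{Principles of algebraic
geometry}, Wiley, 1978.

\bibitem[Gu]{Gu} S.~Guillermou, \emph{Lefschetz class of elliptic pairs}, Duke
Math. J. \textbf{85} (1996), 273--314.

\bibitem[KS1]{KS1} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds},
Springer, 1990.

\bibitem[KS2]{KS2} M.~Kashiwara and P.~Schapira, \emph{Deformation quantization
modules}, Ast\'erisque \textbf{345} (2012).

\bibitem[MP]{MP} I.~Moerdijk and D.~Pronk, \emph{Orbifolds, sheaves and
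groupoids}, $K$-Theory \textbf{12} (1997), 3--21.

\bibitem[PPT]{PPT} M.~Pflaum, H.~Posthuma and X.~Tang, \emph{An algebraic index
theorem for orbifolds}, Adv. Math. \textbf{210} (2007), 83--121.

\bibitem[R1]{R1} A.~Ramadoss, \emph{Integration over complex manifolds via
Hochschild homology}, J. Noncommut. Geom. \textbf{3} (2009), 27--45.

\bibitem[R2]{R2} A.~Ramadoss, \emph{Integration of cocycles and Lefschetz number
formulae for differential operators}, SIGMA \textbf{7} (2011), paper 010.

\bibitem[RTT]{RTT} A.~Ramadoss, X.~Tang and H.-H.~Tseng, \emph{Hochschild
Lefschetz class for $\mathcal D$-modules}, arXiv:1203.6885.

\bibitem[SS]{SS} P.~Schapira and J.-P.~Schneiders, \emph{Index theorem for
elliptic pairs}, Ast\'erisque \textbf{224} (1994).

\end{thebibliography}
\end{document}
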